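# Exact Capacity of Gaussian Relay Networks with State Available Non-Causally at the Relays

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source communicates with a destination over a direct link and through $M$ parallel relays. An additive Gaussian interference is known noncausally to the relays alone. The receiver noises are independent, so the network is not physically degraded. For $M=1$ this is the general Gaussian model of Zaidi, Kotagiri, Laneman and Vandendorpe, whose bounds meet only in extreme cases. We determine the capacity exactly, for every interference power and every $M$, when the relays hear the source equally and sufficiently well. It is achieved by decode-and-forward with generalized dirty paper coding. For one relay, it suffices that the source–relay signal-to-noise ratio be twice the sum of the other two. If the relays are less noisy than the destination, we give a necessary and sufficient condition for this scheme to be optimal at all large interference powers. The converse rests on a stability inequality for dirty paper coding. We also obtain the capacity of a class of state-free networks with arbitrarily many relays in series and independent noises.

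## I. Introduction

We study a network in which relays help a source in two ways. They forward its message, and they fight an interference sequence that neither the source nor the destination knows. The question is how much rate these two forms of help can provide together.

### A. Background

Cover and El Gamal [2] showed that decode-and-forward (DF) achieves the capacity of physically degraded relay channels. Reznik, Kulkarni and Verdú [3] treated physically degraded Gaussian networks with many relays. With independent noises, DF remains achievable [4] and is asymptotically optimal as the relays approach the source [5], but the cut-set bound does not match it.

Zaidi et al. [1] introduced the Gaussian relay channel with an informed relay. Their lower bound combines DF with a generalization of Costa's dirty paper coding [6]. Their upper bound, related to that of Somekh-Baruch, Shamai and Verdú [7], charges a penalty for the source's ignorance of the state. With independent noises, these bounds meet only in limits such as infinite interference. Yang et al. [8] later improved the converse for the associated multiple access channel.

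For channels without state, the cut-set bound has been tightened using geometry [9], optimal transport [10] and auxiliary random variables [11]. Steinberg [12] found non-degraded primitive relay channels on which DF attains the cut-set bound. To our knowledge, no published converse gives the capacity of the independent-noise model of [1] at finite, nonzero parameter values.

### B. Motivation

With independent noises, the destination and the relays together observe the source better than any relay does alone. DF ignores this advantage. A code can use it only by forwarding some relay noise, which costs rate. To prove DF optimal, one must show that the cost exceeds the gain.

The state makes this harder. A relay might mask its forwarded noise with the interference, or let that noise serve as dirty paper signal. Several relays add a further possibility, since they can trade coherent transmission for independent observations.

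### C. Main Contributions

We prove an upper bound that accounts for all three effects (Theorem 1). It meets the lower bound of [1] under an explicit condition that does not depend on $M$ once $M\ge2$ (Theorem 2). We also identify a region in which that lower bound is not tight (Proposition 2). For strong interference the two results are complementary (Corollary 2). Theorem 3 treats relays in series.

The closest earlier work is that of El Gamal, Gohari and Nair [11]. From it we take the telescoping sum in Lemma 1, and the idea of charging forwarded noise to the multiple access cut. Transport inequalities were used in converses in [8], [10] and [13]. For one relay without state, our argument amounts to combining [11, Theorem 1] with the coupling in Lemma 1. The main new ingredients are Lemma 2, which handles the state, and the arguments for many relays.

### D. Outline and Notation

Section II defines the model. Section III treats informed parallel relays, and Section IV treats relays in series. Section V concludes, and the Appendix contains the proofs.

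Logarithms are natural, and $\mathsf C(t)=\frac12\log(1+t)$. For random vectors of length $n$, we write $\langle U,V\rangle=\frac1n\sum_i\mathbb E[U_iV_i]$ and $\|U\|^2=\langle U,U\rangle$. A sequence without a time index denotes the whole block.

We use Talagrand's inequality [14]. Every law $\pi$ on $\mathbb R^n$ satisfies

$$W_2^2\big(\pi,\mathcal N(0,aI)\big)\le 2a\,D\big(\pi\,\|\,\mathcal N(0,aI)\big),\tag{1}$$

where $W_2$ is the quadratic Wasserstein distance. In particular, the right side bounds the squared norm of the mean of $\pi$.

## II. System Model and Definitions

At time $i$, relay $m\in\{1,\dots,M\}$ and the destination receive

$$Y_{2,m,i}=X_{1,i}+S_i+Z_{2,m,i},\qquad Y_{3,i}=X_{1,i}+\sum_{m}X_{2,m,i}+S_i+Z_{3,i}.$$

The sequences $S$, $Z_{2,m}$ and $Z_3$ are mutually independent and i.i.d. zero-mean Gaussian. Their variances are $Q\ge0$, $N_2>0$ and $N_3>0$, respectively.

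The message $W$ is uniform and independent of these sequences. The source input is a function of $W$, and $X_{2,m,i}$ is a function of $(Y_{2,m}^{i-1},S^n)$. The average power limits are $P_1>0$ and $P_{2,m}>0$. Our converses use them only in expectation. The capacity $C$ is the supremum of the rates achievable with vanishing average error probability.

Put

$$\gamma=\frac{N_2}{N_3},\qquad P_2=\Big(\sum_m\sqrt{P_{2,m}}\Big)^2,\qquad \lambda_m=\sqrt{P_{2,m}/P_2},$$

so that $\sum_m\lambda_m=1$. The case $M=1$ is the full-duplex general Gaussian channel of [1].

## III. The Gaussian Network with Informed Relays

### A. Lower Bound on Capacity

Let $\mathcal P$ be the set of triples $(p,v,\beta)$ with $p,v\ge0$ and $p+v+\beta^2=P_2$. Here $p$ is the relay power sent coherently with the source, $v$ is the dirty paper power, and $\beta$ is the amplitude sent along the state. For $\sigma^2\in[0,P_1]$, define

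$$\Gamma=1+\frac{(\sqrt Q+\beta)^2}{v+N_3},\qquad F(\sigma^2,p,v,\beta)=1+\frac v{N_3}+\frac{P_1+p+2\sqrt{(P_1-\sigma^2)p}}{\Gamma N_3}.$$

Define $x$ and $R^{\rm lo}$ by

$$1+x=\max_{\sigma^2,\ (p,v,\beta)\in\mathcal P}\ \min\Big\{1+\frac{\sigma^2}{N_2},\ F(\sigma^2,p,v,\beta)\Big\},\qquad R^{\rm lo}=\mathsf C(x).\tag{2}$$

**Proposition 1.** $C\ge R^{\rm lo}$.

*Proof.* For $M=1$ this is [1, Theorem 3], under the substitution

$$\sigma^2=P_1(1-\rho_{12}'^2),\qquad p=(1-\theta)P_2,\qquad \beta=\rho'_{2s}\sqrt{\theta P_2}.$$

Allowing $\beta>0$ does not increase the maximum. In that scheme, the relay input is determined by the decoded messages and the state. For $M>1$, each relay runs the same decoder and sends $\lambda_m$ times that input. By the union bound, all relays decode correctly with high probability. ∎

### B. Upper Bound on Capacity

**Theorem 1.** Let $N_2<N_3$. For every code of length $n$, there exist $\sigma^2\in[0,P_1]$, $(p,v,\beta)\in\mathcal P$ and $\xi,\eta\ge0$ such that $r=\frac1nI(W;Y_3)$ satisfies

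$$r\le \mathsf C\Big(\frac{\sigma^2}{N_2}\Big)+\frac{\big(\sqrt\eta+\sqrt{6N_2\Gamma\xi}\big)^2}{2(N_3-N_2)},\tag{3}$$

$$r\le\frac12\log\Big(F(\sigma^2,p,v,\beta)-\frac{\eta}{\Gamma N_3}\Big)-\xi.\tag{4}$$

If $M=1$, then $\eta=0$.

The proof is given in Appendix C.

*Remark 1.* When $\xi=\eta=0$, these are the two constraints in (2). The quantity $\xi$ measures forwarded noise and imperfect dirty paper coding. The quantity $\eta$ measures the misalignment of the relay signals. Each relaxes (3) and tightens (4), at first order in both cases.

**Outline of Proof.** The first lemma compares a receiver with a less noisy relay that feeds it.

**Lemma 1.** Let $N_2<N_3$. Let $\Omega$, $Z_2^n$ and $Z_3^n$ be independent, where the last two are i.i.d. $\mathcal N(0,N_2)$ and $\mathcal N(0,N_3)$. Let the message $W$, a variable $S$ and a sequence $X^n$ be functions of $\Omega$. Put

$$Y_i=X_i+Z_{2,i},\qquad \widetilde Y_i=X_i+g_i+e_i+Z_{3,i},$$

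where $g_i$ is a function of $(S,Y^{i-1})$ and $e_i$ is a function of $(\Omega,Z_2^{i-1})$. Then, with $u=\frac1nI(Z_2;\widetilde Y|\Omega)$,

$$\frac1nI(W;\widetilde Y|S)\le\frac1nI(W;Y|S)+\frac{\big(\|e\|+\sqrt{2N_2u}\big)^2}{2(N_3-N_2)}.$$

The second lemma is a stability statement for dirty paper coding. Let $\zeta$ collect all the relay noise sequences, and put

$$X_2=\sum_mX_{2,m},\qquad A=\mathbb E[X_2|W,\zeta],\qquad G=X_2-A,$$

$$\beta=\langle G,S\rangle/\sqrt Q,\qquad v=\|G\|^2-\beta^2.\tag{5}$$

If $Q=0$, then $G=0$, and we set $\beta=v=0$.

**Lemma 2.** For every code there is a $\xi\ge0$ such that

$$\frac1nI(W;Y_3)\le\frac12\log\Big(1+\frac v{N_3}+\frac{\|X_1+A\|^2}{\Gamma N_3}\Big)-\xi,\tag{6}$$

$$\ell:=\frac1nI(\zeta;Y_3|W,S)\le3\Gamma\xi.\tag{7}$$

*Remark 2.* The rate is reduced directly by the noise leakage $I(\zeta;Y_3|W)$. Lemma 1 needs the leakage conditioned also on $S$, which can be much larger. Inequality (7) says that masking noise with the state gains a factor of at most $3\Gamma$. In $F$, the coherent gain is divided by the same $\Gamma$. This cancellation makes the result below uniform in $Q$.

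### C. Capacity

For $\gamma<1$, put

$$d=\sqrt{P_1-xN_2},\qquad \kappa=\begin{cases}\dfrac{3\gamma^2}{1-\gamma},&M=1,\\[2mm]\dfrac{\gamma(1+x+3\gamma)}{1-\gamma},&M\ge2.\end{cases}$$

The quantity $d^2$ is the source power left for coherent transmission when the relays decode at rate $R^{\rm lo}$.

**Theorem 2.** If $N_2<N_3$ and $d\ge\kappa\sqrt{P_2}$, then $C=R^{\rm lo}$.

The proof is given in Appendix D.

### D. Analysis of Special Cases

The following conditions involve neither $Q$ nor the optimization in (2).

**Corollary 1.** Let $\gamma<1$ and $\bar P=(\sqrt{P_1}+\sqrt{P_2})^2$. Each of the following implies that $C=R^{\rm lo}$ for every $Q\ge0$.

1. $M=1$ and $(1-\gamma)P_1\ge(\gamma+2\gamma\kappa+\kappa^2)P_2$.
2. $M=1$ and $P_1/N_2\ge2(P_1+P_2)/N_3$.
3. $M$ is arbitrary and $P_1\ge\gamma\bar P+\gamma^2(1+\bar P/N_3+3\gamma)^2P_2/(1-\gamma)^2$.

The third condition holds for all sufficiently small $N_2$, with a threshold that does not depend on $M$. In this regime, $M$ independent observations give the same capacity as a single observation at one relay of power $P_2$.

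Some condition on the source–relay link is necessary. Let

$$x_0=\max_{v+\beta^2=P_2}F(P_1,0,v,\beta)-1,$$

the effective signal-to-noise ratio at the destination without coherent transmission.

**Proposition 2.** If $P_1/N_2<x_0$, then $C>R^{\rm lo}$.

For strong interference we obtain a dichotomy.

**Corollary 2.** Let $N_2<N_3$, and let $M$ be arbitrary.

1. If $P_2/N_3<P_1/N_2$, then $C=R^{\rm lo}$ for all sufficiently large finite $Q$.
2. If $P_2/N_3\ge P_1/N_2$, then $C>R^{\rm lo}$ for every $Q$.

These three statements are proved in Appendix E.

### E. Numerical Example and Discussion

Take $M=1$ and $P_1=P_2=Q=N_3$, the example used for the general Gaussian channel in [1]. The first condition of Corollary 1 holds for $\gamma\le0.3$. Hence $R^{\rm lo}$ is the capacity whenever $P_1/N_2\ge5.3$ dB.

Choosing $\beta=-0.2\sqrt{P_2}$ gives $x_0>1.71$. Hence $R^{\rm lo}$ is strictly below capacity whenever $P_1/N_2\le2.3$ dB. These two tests leave an interval of 3 dB undecided.

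## IV. Relays in Series

We now consider the state-free network of [3], with independent noises in place of physically degraded ones. Node $0$ is the source, nodes $1,\dots,M$ are relays, and node $M+1$ is the destination. Node $k$ receives

$$Y_k=B_k+Z_k,\qquad B_k=\sum_{j<k}X_j,\qquad k=1,\dots,M+1.$$

The noises are independent, white and Gaussian, with variances $0<N_1<\dots<N_{M+1}$. Node $j$ has power $P_j>0$, and each relay is a strictly causal function of its own observations.

In this section, let $x$ be the largest number for which the recursion

$$d_1^2=P_0-xN_1,\qquad d_{k+1}^2=(d_k+\sqrt{P_k})^2-x(N_{k+1}-N_k)\tag{8}$$

has nonnegative solutions $d_1,\dots,d_{M+1}$. If $d_1,\dots,d_M>0$, maximality gives $d_{M+1}=0$. In that case put $m_0=0$ and

$$t_k=\frac{\sqrt{P_k}}{d_k},\qquad K_k=\frac{N_k}{N_{k+1}-N_k},\qquad m_k=(1+t_k)m_{k-1}+t_kN_k.$$

**Theorem 3.** Suppose that $d_1,\dots,d_M>0$ and

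$$K_km_k\le\frac{t_{k+1}}{1+t_{k+1}}N_{k+1}\quad(1\le k<M),\qquad K_Mm_M\le N_{M+1}.\tag{9}$$

Then the capacity is $\mathsf C(x)$, and DF achieves it.

**Corollary 3.** If all powers are equal and $N_{k+1}\ge10N_k$ for all $k$, then the capacity is $\mathsf C(x)$, for every $M$.

The proofs are given in Appendix F.

## V. Conclusion

DF with generalized dirty paper coding is exactly optimal for the Gaussian channel with informed relays when the source–relay links are strong enough. This holds at every interference power and for any number of relays.

The problem is not solved for all parameters. An interval remains between Theorem 2 and Proposition 2. We do not determine the capacity where DF is suboptimal, including the deaf helper problem of [1]. Our parallel relays have equal noise variances and do not hear one another, and our series network has no state and no backward links.

## Appendix

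### A. Proof of Lemma 1

Put $T_i=(S,Y^{i-1},\widetilde Y_{i+1}^n)$ and $\Omega_i=(\Omega,Z_2^{i-1})$. Telescoping the quantities $I(W;Y^i,\widetilde Y_{i+1}^n|S)$ gives

$$I(W;\widetilde Y|S)-I(W;Y|S)=\sum_i\big[I(W;\widetilde Y_i|T_i)-I(W;Y_i|T_i)\big].\tag{10}$$

Fix $i$, and let $u_i=I(Z_{2,i};T_i|\Omega_i)$. Since $Z_{2,i}$ is independent of $\Omega_i$, the number $u_i$ is the average divergence from $\mathcal N(0,N_2)$ of the law of $Z_{2,i}$ given $(\Omega_i,T_i)$.

Apply the quantile coupling to each of these conditional laws. By (1), this yields a variable $\bar Z\sim\mathcal N(0,N_2)$ that is independent of $(\Omega_i,T_i)$ and satisfies

$$\mathbb E(\bar Z-Z_{2,i})^2\le2N_2u_i.$$

Let $Z'\sim\mathcal N(0,N_3-N_2)$ be independent of everything else, and put

$$Y^*=X_i+e_i+\bar Z+Z'=Y_i+E+Z',\qquad E=e_i+\bar Z-Z_{2,i}.$$

The noise $Z_{3,i}$ is independent of $(\Omega_i,T_i)$. Therefore $(\Omega_i,T_i,Y^*)$ has the same law as $(\Omega_i,T_i,\widetilde Y_i-g_i)$. Since $g_i$ is a function of $T_i$,

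$$
\begin{aligned}
I(W;\widetilde Y_i|T_i)-I(W;Y_i|T_i)&=I(W;Y^*|T_i)-I(W;Y_i|T_i)\\
&\le I(W;Y^*|Y_i,T_i)\\
&\le h(E+Z')-h(Z')\\
&\le\frac{\big(\sqrt{\mathbb Ee_i^2}+\sqrt{2N_2u_i}\big)^2}{2(N_3-N_2)}.
\end{aligned}
$$

Finally, $S$ and $Y^{i-1}$ are functions of $\Omega_i$, so

$$\sum_iu_i\le\sum_iI(Z_{2,i};\widetilde Y|\Omega,Z_2^{i-1})=nu.$$

Substituting into (10) and applying Minkowski's inequality proves the lemma. ∎

### B. Proof of Lemma 2

Write $Y=Y_3$, $\ell_0=\frac1nI(\zeta;Y|W)$ and $L=Y-X_1-A=G+S+Z_3$. Since $\mathbb E[L|W,\zeta]=0$,

$$\|Y\|^2=\|X_1+A\|^2+\|L\|^2,\qquad \|L\|^2=v+(\sqrt Q+\beta)^2+N_3=\Gamma(v+N_3).\tag{11}$$

Given $(W,\zeta,S)$, the only randomness in $Y$ is $Z_3$. Thus

$$I(W;Y)=h(Y)-h(Z_3)-n\ell_0-I(S;Y|W,\zeta).\tag{12}$$

If $Q=0$, then (11), (12) and the Gaussian entropy bound prove the lemma with $\xi=\ell_0=\ell$. Assume from now on that $Q>0$.

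*Step 1: proof of (6).* Let $c=\langle S,L\rangle/\|L\|^2$. From $\langle S,L\rangle=\sqrt Q(\sqrt Q+\beta)$ and (11), we obtain

$$\Delta:=\|S-cL\|^2=Q/\Gamma.$$

Since $L$ is a function of $(W,\zeta,Y)$, the deficit

$$D:=\tfrac12\log(2\pi e\Delta)-\tfrac1nh(S|W,\zeta,Y)$$

is nonnegative. Moreover, $\frac1nI(S;Y|W,\zeta)=\frac12\log\Gamma+D$. Now (11), (12) and the Gaussian bound on $h(Y)$ give (6) with $\xi=\ell_0+D$.

*Step 2: reduction of (7) to a variance estimate.* Since $\zeta$ and $S$ are independent given $W$,

$$\ell=\ell_0+\tfrac1nI(S;\zeta|W,Y).\tag{13}$$

Put

$$\mu=\mathbb E[S|W,\zeta,Y],\qquad \bar\mu=\mathbb E[S|W,Y],\qquad f=\mu-cL.$$

Bound $h(S|W,Y)$ by the cross-entropy with $\mathcal N(\bar\mu,\Delta I)$. Using the definition of $D$,

$$\frac1nI(S;\zeta|W,Y)\le D+\frac{\|S-\bar\mu\|^2-\|S-cL\|^2}{2\Delta}=D+\frac{\|\mu-\bar\mu\|^2-\|f\|^2}{2\Delta}.\tag{14}$$

The equality holds because $S-\mu$ is orthogonal to every function of $(W,\zeta,Y)$.

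*Step 3: posterior resampling.* We use the replica device familiar from Bayesian inference. Given $(W,Y)$, draw $\zeta'$ from the conditional law of $\zeta$, independently of $(S,\zeta)$. Let $A'$, $\mu'$ and $f'$ be the corresponding functions of $(W,\zeta',Y)$. Then

$$\|\mu-\mu'\|^2=2\|\mu-\bar\mu\|^2,\qquad \|f-f'\|^2\le2\|f\|^2.$$

Let $\mathcal F=\sigma(W,\zeta,\zeta')$. The difference $(\mu-\mu')-(f-f')=c(A'-A)$ is $\mathcal F$-measurable. Hence $\mu-\mu'$ and $f-f'$ have the same component orthogonal to $L^2(\mathcal F)$. It follows that

$$\|\mu-\mu'\|^2\le\|f-f'\|^2+\big\|\mathbb E[\mu-\mu'|\mathcal F]\big\|^2\le2\|f\|^2+4\big\|\mathbb E[S|\mathcal F]\big\|^2.\tag{15}$$

The last step uses the symmetry between $\zeta$ and $\zeta'$, together with $\mathbb E[\mu|\mathcal F]=\mathbb E[S|\mathcal F]$.

The state is independent of $(W,\zeta)$, and $\zeta'$ is independent of $(S,\zeta)$ given $(W,Y)$. Therefore

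$$I(S;W,\zeta,\zeta')=I(S;\zeta'|W,\zeta)\le I(S,\zeta,Y;\zeta'|W)=I(Y;\zeta'|W)=n\ell_0.$$

By (1), $\|\mathbb E[S|\mathcal F]\|^2\le2Q\ell_0$. So (15) gives

$$\|\mu-\bar\mu\|^2\le\|f\|^2+4Q\ell_0.$$

Inserting this into (14) and (13), and using $\Gamma\ge1$, we conclude that

$$\ell\le D+(1+2\Gamma)\ell_0\le3\Gamma\xi.\qquad∎$$

### C. Proof of Theorem 1

Since the relays know $S$, we may take $Y'_m=X_1+Z_{2,m}$ as the observation of relay $m$. Put

$$\hat X_{m,i}=\mathbb E[X_{1,i}|Y_m'^{\,i-1}],\qquad \sigma_m^2=\|X_1-\hat X_m\|^2,\qquad \sigma^2=\sum_m\lambda_m\sigma_m^2.$$

Take $v$ and $\beta$ from (5), take $\xi$ from Lemma 2, and set $p=P_2-\|G\|^2$. Define

$$\eta=\sum_m\lambda_m\Big\|X_2-\frac{X_{2,m}}{\lambda_m}\Big\|^2=\sum_m\frac{\|X_{2,m}\|^2}{\lambda_m}-\|X_2\|^2.$$

This vanishes when $M=1$.

*Proof of (4).* The power limits give $\sum_m\|X_{2,m}\|^2/\lambda_m\le P_2$. Since $A$ and $G$ are orthogonal, we obtain

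$$\|A\|^2\le p-\eta.$$

In particular $p\ge0$, so $(p,v,\beta)\in\mathcal P$.

Write $X_{2,m}=A_m+G_m$ with $A_m=\mathbb E[X_{2,m}|W,\zeta]$. The Cauchy–Schwarz inequality gives $\|G\|^2\le\sum_m\|G_m\|^2/\lambda_m$, and hence

$$\sum_m\|A_m\|^2/\lambda_m\le p.$$

The variable $A_{m,i}$ is obtained by averaging the relay map over $S$, so it is a function of $Y_m'^{\,i-1}$. Consequently,

$$\langle X_1,A\rangle=\sum_m\langle\hat X_m,A_m\rangle\le\sum_m\sqrt{P_1-\sigma_m^2}\,\|A_m\|\le\sqrt{(P_1-\sigma^2)p}.$$

Thus $\|X_1+A\|^2\le P_1+p-\eta+2\sqrt{(P_1-\sigma^2)p}$, and (6) gives (4).

*Proof of (3).* Fix $m$. Apply Lemma 1 with $\Omega$ consisting of $W$, $S$ and the noises of the other relays. Take

$$X=X_1,\qquad Y=Y'_m,\qquad \widetilde Y=Y_3,\qquad g=S+\frac{X_{2,m}}{\lambda_m},\qquad e=X_2-\frac{X_{2,m}}{\lambda_m}.$$

The chain rule and (7) give $u\le\ell\le3\Gamma\xi$. Also $I(W;Y_3)\le I(W;Y_3|S)$, because $W$ and $S$ are independent. Finally,

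$$I(W;Y'_m|S)=\sum_ih(Y'_{m,i}|Y_m'^{\,i-1})-h(Z_{2,m})\le n\,\mathsf C(\sigma_m^2/N_2).$$

Average the resulting bounds with weights $\lambda_m$. Concavity of $\mathsf C$ and Minkowski's inequality give (3). ∎

### D. Proof of Theorem 2

Assume that $d>0$. We show that any code with $r>R^{\rm lo}$ has

$$d<\kappa\sqrt p,\tag{16}$$

where $p$ is as in Theorem 1. Since $p\le P_2$, the theorem then follows from Fano's inequality and Proposition 1.

First, $F(xN_2,p,v,\beta)\le1+x$ for every triple in $\mathcal P$. Otherwise, since $xN_2<P_1$, a value of $\sigma^2$ slightly above $xN_2$ would make both terms in (2) exceed $1+x$.

Put $\delta=xN_2-\sigma^2$. We have $\sqrt{P_1-\sigma^2}=\sqrt{d^2+\delta}\le d+\delta/(2d)$. Hence (4) and $r>R^{\rm lo}$ give

$$(1+x)(1+2\xi)<e^{2(r+\xi)}\le1+x+\frac{\delta\sqrt p/d-\eta}{\Gamma N_3}.$$

Equivalently,

$$\Lambda:=\eta+2(1+x)N_3\Gamma\xi<\frac{\delta\sqrt p}{d}.\tag{17}$$

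In particular, $\delta>0$.

By concavity, $\mathsf C(\sigma^2/N_2)\le R^{\rm lo}-\delta/\big(2N_2(1+x)\big)$. So (3) gives

$$\delta<\frac{\gamma(1+x)}{1-\gamma}\big(\sqrt\eta+\sqrt{6N_2\Gamma\xi}\big)^2.\tag{18}$$

The Cauchy–Schwarz inequality bounds the square in (18) by $\big(1+\frac{3\gamma}{1+x}\big)\Lambda$. If $M=1$, then $\eta=0$, and the square equals $\frac{3\gamma}{1+x}\Lambda$. In both cases $\delta<\kappa\Lambda$. Combining this with (17) and dividing by $\delta$ proves (16). ∎

### E. Proofs for the Special Cases

*Proof of Corollary 1.* A maximizer in (2) has $\sigma^2\ge xN_2$. Since $\Gamma\ge1$ and $p+v\le P_2$,

$$xN_3\le P_1+P_2+2d\sqrt{P_2}\le\bar P.\tag{19}$$

The first inequality implies

$$d^2+2\gamma d\sqrt{P_2}\ge(1-\gamma)P_1-\gamma P_2.$$

Under condition 1, the right side is at least $(\kappa^2+2\gamma\kappa)P_2$. Hence $d\ge\kappa\sqrt{P_2}$.

Condition 2 gives $\gamma<1/2$ and $P_2/P_1\le(1-2\gamma)/(2\gamma)$. It therefore implies condition 1 provided that $(1-2\gamma)(2\kappa+\kappa^2/\gamma)\le1$. Since $\kappa\le6\gamma^2$, the left side is at most

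$$12(1-2\gamma)\gamma^2+36(1-2\gamma)\gamma^3\le\frac{12}{27}+\frac{36\cdot27}{2048}<1.$$

Under condition 3, the bounds $x\le\bar P/N_3$ and $d^2\ge P_1-\gamma\bar P$ from (19) give $d\ge\kappa\sqrt{P_2}$ directly. ∎

*Proof of Proposition 2.* Put $R_1=\mathsf C(P_1/N_2)$. The hypothesis gives $R^{\rm lo}=R_1$. By continuity, Proposition 1 still achieves $R_1$ when all relay powers are multiplied by some factor smaller than one.

If $X_1\sim\mathcal N(0,P_1)$ and the relays are silent, then

$$I(X_1;Y_3,Y'_1)=\mathsf C\Big(\frac{P_1}{N_2}+\frac{P_1}{N_3+Q}\Big)>R_1.$$

Hence some scalar quantizer $q$, with finitely many levels $J$, has $I(X_1;Y_3,q(Y'_1))=R_1+g$ with $g>0$. Fix $0<\epsilon<g/R_1$, and choose $\Pi$ with $\epsilon\,\mathsf C(\Pi/N_3)>\log J$.

Divide time into three parts.

- In a fraction $\alpha$, the source sends at a rate approaching $R_1+g$. The relays are silent, and relay 1 quantizes its observations.
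- In a subsequent fraction $\epsilon\alpha$, the source is silent. Relay 1 delivers the quantized sequence by dirty paper coding at power $\Pi$, which achieves $\mathsf C(\Pi/N_3)$ [6].
- In the remaining time, the network uses DF with the reduced relay powers.

For small $\alpha$, all power limits hold. The total rate approaches $R_1+\alpha(g-\epsilon R_1)>R_1$. ∎

*Proof of Corollary 2.* Taking $v=P_2$ shows that $x_0>P_2/N_3$. So part 2 follows from Proposition 2.

For part 1, taking $\sigma^2=P_1$ and $v=P_2$ in (2) gives $x\ge P_2/N_3$. For $Q>P_2$, every choice of parameters satisfies

$$F\le1+\frac{v+\epsilon_Q}{N_3},\qquad \epsilon_Q=\frac{\bar P(P_2+N_3)}{(\sqrt Q-\sqrt{P_2})^2}.$$

As $Q\to\infty$, it follows that $x\to P_2/N_3$ and $d^2\to P_1-\gamma P_2>0$, while $\kappa$ stays bounded.

By (4), a code with $r>R^{\rm lo}$ has $F>1+x$. Then $v>P_2-\epsilon_Q$, and so $p<\epsilon_Q$. This contradicts (16) for all sufficiently large $Q$. ∎

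### F. Proofs for Relays in Series

*Proof of Theorem 3: achievability.* By [4], multilevel DF achieves

$$\min_k I(X_0,\dots,X_{k-1};Y_k|X_k,\dots,X_M)$$

for any admissible input distribution. Put $H_k=\prod_{j=1}^{k-1}(1+t_j)$ and $N_0=0$. Let $U_0,\dots,U_M$ be independent centered Gaussian variables with $\mathrm{Var}(H_{l+1}U_l)=x(N_{l+1}-N_l)$. Take

$$X_0=\sum_{l\ge0}U_l,\qquad X_k=t_kH_k\sum_{l\ge k}U_l\quad(k\ge1).$$

Then $B_k=\sum_{l<k}H_{l+1}U_l+H_k\sum_{l\ge k}U_l$. Backward induction in (8), starting from $d_{M+1}=0$, gives $\mathrm{Var}(H_k\sum_{l\ge k}U_l)=d_k^2$. So the power limits hold with equality. The variance of $B_k$ given $X_k,\dots,X_M$ is $xN_k$, so each mutual information equals $\mathsf C(x)$.

*Proof of Theorem 3: converse.* For a given code, put $u_0=0$ and

$$r_k=\tfrac1nI(W;Y_k),\qquad u_k=\tfrac1nI(Z_k;Y_{k+1}|W,Z_1,\dots,Z_{k-1}).$$

Let $\hat B_{k,i}=\mathbb E[B_{k,i}|Y_k^{i-1}]$, $\sigma_k^2=\|B_k-\hat B_k\|^2$ and $\delta_k=xN_k-\sigma_k^2$.

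Apply Lemma 1 with $\Omega=(W,Z_1,\dots,Z_{k-1})$, $X=B_k$, $g=X_k$, $e=0$ and $S$ constant. This gives

$$r_{k+1}\le r_k+K_ku_k.$$

Since $h(Y_k|W)\ge h(Z_k)+nu_{k-1}$, we also have

$$r_k+u_{k-1}\le\mathsf C(\sigma_k^2/N_k)\le\mathsf C(x)-\frac{\delta_k}{2(1+x)N_k}.$$

Suppose that $r_{M+1}>\mathsf C(x)$. Put $a_k=\sum_{l=k}^MK_lu_l$, with $a_{M+1}=0$. The last two displays give

$$\delta_k<2(1+x)N_k(a_k-u_{k-1}),\qquad 1\le k\le M+1.\tag{20}$$

Let $y_k=\|B_k\|^2-xN_k-d_k^2$. Then $y_1\le0$ and $\|\hat B_k\|^2=d_k^2+y_k+\delta_k$. Because $X_{k,i}$ is a function of $Y_k^{i-1}$,

$$\|B_{k+1}\|^2\le\|B_k\|^2+P_k+2\sqrt{P_k}\,\|\hat B_k\|.$$

Using $\|\hat B_k\|\le d_k+(y_k+\delta_k)/(2d_k)$ and (8), we obtain

$$y_{k+1}\le(1+t_k)y_k+t_k\delta_k.$$

We claim that $y_{k+1}\le2(1+x)m_ka_k$ for $1\le k\le M$. For $k=1$ this follows from (20). For $k\ge2$, induction gives

$$\frac{y_{k+1}}{2(1+x)}\le(1+t_k)m_{k-1}(a_k+K_{k-1}u_{k-1})+t_kN_k(a_k-u_{k-1})\le m_ka_k,$$

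where the last step is (9).

Taking $k=M$ and using (9) again gives $y_{M+1}\le2(1+x)N_{M+1}u_M$. On the other hand, $d_{M+1}=0$ and (20) give

$$y_{M+1}\ge-\delta_{M+1}>2(1+x)N_{M+1}u_M.$$

This is a contradiction, and Fano's inequality completes the proof. ∎

*Proof of Corollary 3.* Let $P$ be the common power. Induction in (8) gives $xN_k+d_k^2\le k^2P$. In particular, $d_k\le k\sqrt P$ and $xN_{M+1}\le(M+1)^2P$. Since $M+1\le2^{M+1-k}k$,

$$xN_k\le(0.4)^{M+1-k}k^2P.$$

Put $c_k=d_k/(k\sqrt P)\le1$. Then (8) gives $c_1^2\ge1-(0.4)^M$ and $c_{k+1}^2\ge c_k^2-(0.4)^{M-k}$. Hence $c_k^2\ge1/3$ for $k\le M$, and so $1/k\le t_k\le\sqrt3/k$.

Next, $m_k\le3N_k/k$ by induction. This holds for $k=1$, and for $k\ge2$ we have

$$m_k\le\frac{N_k}k\Big(\frac{3(k+\sqrt3)}{10(k-1)}+\sqrt3\Big)\le\frac{3N_k}k.$$

Since $K_k\le1/9$, it follows that

$$K_km_k\le\frac{N_{k+1}}{30k}\le\frac{N_{k+1}}{k+2}.$$

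For $k<M$ we have $t_{k+1}/(1+t_{k+1})\ge1/(k+2)$, so (9) holds. ∎

## References

[1] A. Zaidi, S. P. Kotagiri, J. N. Laneman and L. Vandendorpe, "Cooperative relaying with state available noncausally at the relay," *IEEE Trans. Inf. Theory*, vol. 56, 2010. arXiv:0911.4704.

[2] T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[3] A. Reznik, S. R. Kulkarni and S. Verdú, "Degraded Gaussian multirelay channel: Capacity and optimal power allocation," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[4] L.-L. Xie and P. R. Kumar, "An achievable rate for the multiple-level relay channel," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[5] G. Kramer, M. Gastpar and P. Gupta, "Cooperative strategies and capacity theorems for relay networks," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[6] M. H. M. Costa, "Writing on dirty paper," *IEEE Trans. Inf. Theory*, vol. 29, 1983.

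[7] A. Somekh-Baruch, S. Shamai and S. Verdú, "Cooperative multiple-access encoding with states available at one transmitter," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[8] W. Yang, Y. Liang, S. Shamai and H. V. Poor, "State-dependent Gaussian multiple access channels: New outer bounds and capacity results," arXiv:1705.01640.

[9] X. Wu, L. P. Barnes and A. Özgür, "'The capacity of the relay channel': Solution to Cover's problem in the Gaussian case," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[10] Y. Bai, X. Wu and A. Özgür, "Information constrained optimal transport: From Talagrand, to Marton, to Cover," *IEEE Trans. Inf. Theory*, vol. 69, 2023.

[11] A. El Gamal, A. Gohari and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," *IEEE Trans. Inf. Theory*, vol. 68, 2022. arXiv:2101.11139.

[12] Y. Steinberg, "Degradedness under cooperation," arXiv:2501.08987.

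[13] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[14] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, vol. 6, 1996.
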